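# On triangular Markushevich bases and the existence of wide-$(s)$ bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence $(b_j)$ in a Banach space is $\lambda$-triangular if there are functionals $f_i$ with $f_i(b_j)=1$ for $i\le j$ and $f_i(b_j)=0$ for $i>j$, all vectors and functionals having norm at most $\lambda$. The triangular basic sequences are the wide-$(s)$ sequences. Rosenthal characterized non-weakly compact operators by means of $(1+\varepsilon)$-wide-$(s)$ sequences, and asked whether wide-$(s)$ and triangular sequences can span the whole space. We answer both questions. Every separable non-reflexive space has, for each $\lambda>1$, a $\lambda$-triangular norming Markushevich basis. It can be chosen so that its image under a given non-weakly compact operator has no weakly convergent subsequence. On the other hand, there is a non-reflexive space of type 2 with a basis but with no wide-$(s)$ basis. We also characterize the spaces which do have a wide-$(s)$ basis.

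## §1. Introduction

A bounded basic sequence $(b_j)$ in a real Banach space $X$ is wide-$(s)$ when some continuous functional takes the value 1 at every $b_j$. Such a sequence is triangular: it forms, with a bounded sequence of functionals, the matrix having ones on and above the diagonal and zeros below. The purpose of this paper is to determine when sequences of these two kinds can span $X$.

Wide-$(s)$ sequences go back to I. Singer [S1], under the name "type $P^*$". R.C. James [J1] and D.P. and V.D. Milman [MM] found $(1+\varepsilon)$-triangular sequences in every non-reflexive space. H. Rosenthal [R, Theorems 11 and 11′] showed that for every non-weakly compact operator $T$ there is a $(1+\varepsilon)$-wide-$(s)$ sequence $(b_j)$ with $(Tb_j)$ wide-$(s)$. (We follow the numbering of the arXiv version of [R].) His sequence is obtained by passing to subsequences and convex blocks, which gives no control of its span.

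Rosenthal therefore posed two problems. Question 1 of [R] asks whether every non-reflexive space with a basis has a wide-$(s)$ basis. Question 2 asks whether every separable non-reflexive space is spanned by a $\lambda$-triangular sequence, for some or even for every $\lambda>1$. We know of no earlier answer to either.

In Theorem 1 we obtain, for every non-weakly compact operator $T$ on a separable space and every $\lambda>1$, a fundamental $\lambda$-triangular sequence whose image has no weakly convergent subsequence. The closed span of the functionals may be made to contain any given separable subspace of $X^*$. This strengthens Theorem 11′ of [R]. It also answers Question 2 with a norming Markushevich basis (Corollary 2), and the range $\lambda>1$ is optimal.

For comparison, bounded Markushevich bases exist in all separable spaces [OP], even with bound $1+\varepsilon$ [P]. Systems reflecting other properties of $X$ are constructed in [DGJ]. In a separable non-reflexive space, Lemma 2.1 of [KR] provides a normalized Markushevich basis which is not weakly null. We use the customary alternation between $X$ and $X^*$, together with a perturbation in the manner of W.J. Davis and W.B. Johnson [DJ]. The main additional point is to keep the constant close to 1 when $\ell^1$ embeds in $X^*$.

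Concerning Question 1, M. Zippin [Z] proved that a non-reflexive space with a basis has a non-shrinking basis. An argument of J.R. Holub gives wide-$(s)$ bases in $L^1[0,1]$ and $C[0,1]$ (see [R] and [S2, pp. 627–628]). Theorem 4 reduces the question to a local one: a non-reflexive space with a basis has a wide-$(s)$ basis iff it contains uniformly complemented, uniformly wide-$(s)$ sequences of all finite lengths. This covers Holub's examples (Corollary 5).

Our principal result, Theorem 6, shows that the local condition can fail, so that Question 1 has a negative answer. In the space constructed there, an operator of norm at most $\lambda$ which fixes a $\lambda$-triangular sequence of length $2^h$ has rank greater than $\exp\exp(h^{1/50})$, once $h$ is large in terms of $\lambda$ (Corollary 7). We have not tried to optimize the exponent.

Non-reflexive spaces of type 2 were first found by James [J3]. Ours is an Orlicz-type, Hilbert-valued variant of the spaces of G. Pisier and Q. Xu [PX1]. The decomposition of a path by counting its jumps comes from that theory (see [PX2], [MSZ]). We let the Hilbert norm used to measure an increment depend on the size of the increment. This forces a bounded operator almost to commute, on disjoint vectors, with the generators of a non-amenable group. An operator of small rank can do so only by being small on such vectors.

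The dependence on size is suggested by the spaces of N.J. Kalton and N.T. Peck [KaP]. Encoding subspaces of a Hilbert space in a norm is suggested by work of T. Oikhberg and É. Ricard [OR]. Lemmas 10 and 11 play the role of the Kadec–Pełczyński disjointification [KP].

## §2

We write $[x_j]$ for the closed linear span of $(x_j)$ and $Ba\,X$ for the closed unit ball of $X$.

**Definition 1.** A finite or infinite sequence $(b_j,f_j)$ in $X\times X^*$ is a *$\lambda$-triangular system* if $\|b_j\|,\|f_j\|\le\lambda$ for all $j$ and
$$f_i(b_j)=1\quad(i\le j),\qquad f_i(b_j)=0\quad(i>j).\tag{1}$$
Then $(b_j)$ is called *$\lambda$-triangular*. It is *$\lambda$-wide-$(s)$* if it is also basic with constant at most $2\lambda$.

By the Hahn–Banach theorem, this agrees with Definitions 3 and 5 of [R].

**Theorem 1.** *Let $X$ be separable, let $T:X\to Y$ be a non-weakly compact operator, let $Z$ be a separable subspace of $X^*$, and let $\lambda>1$. There is a $\lambda$-triangular system $(b_j,f_j)$ such that $[b_j]=X$, $[f_j]\supset Z$, and $(Tb_j)$ has no weakly convergent subsequence.*

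**Corollary 2.** *Every separable non-reflexive Banach space has, for each $\lambda>1$, a $\lambda$-triangular norming Markushevich basis.*

To see this, take $T$ to be the identity and $Z$ a separable norming subspace. The functionals $b_j^*=f_j-f_{j+1}$ are biorthogonal to $(b_j)$. Since $[b_j]=X$, the sequence $(f_n)$ is weak\*-null. If $f=\sum c_jf_j$ is a finite sum, then $|\sum c_j|\le\lambda\|f\|$ by (1). So $f$ is the weak\* limit of the functionals $f-(\sum c_j)f_n$, which lie in $[b_j^*]$ and have norm at most $(1+\lambda^2)\|f\|$. Hence $[b_j^*]$ is norming.

*Remarks.* 1. The value $\lambda=1$ is impossible in a strictly convex space, since $f_1$ would attain its norm at two distinct points of the unit ball.

2\. By Corollary 16 and Proposition 2(a) of [R], the sequence of Theorem 1 has a $(\frac{\lambda^2+1}2+\varepsilon)$-wide-$(s)$ subsequence with wide-$(s)$ image. Restricting an arbitrary non-weakly compact operator to a suitable separable subspace, we recover Theorem 11′ of [R].

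The system will be assembled from finite pieces. We use Helly's theorem: a linear functional of norm less than $\mu$ on a finite-dimensional subspace of $X^*$ is evaluation at a vector of $X$ of norm less than $\mu$.

Given $\mu>1$, $G\in X^{**}$, and finite-dimensional subspaces $E\subset X$ and $F\subset X^*$, call a finite $\mu$-triangular system $(u_j,g_j)$ an *$(E,F)$-block* if, for all $j$,
$$g_j|E=0,\qquad G(g_j)=1,\qquad f(u_j)=G(f)\quad(f\in F).\tag{2}$$

**Lemma 3.** *Let $X,T$ be as in Theorem 1 and let $\mu>1$. There is $G\in X^{**}$, with $T^{**}G\notin Y$, having the following property. For all $E,F$ and $\delta>0$ there are an $(E,F)$-block and scalars with $\sum|c_j|=1$ and $\|\sum c_ju_j\|<\delta$. There are also an $(E,F)$-block and scalars with $\sum|c_j|=1$ and $\|\sum c_jg_j\|<\delta$.*

*Proof.* Suppose first that $\ell^1$ does not embed in $X^*$. Then it does not embed in $X$, for otherwise $\ell^\infty$ would be a quotient of $X^*$ and an $\ell^1$-sequence would lift.

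Choose $G$ with $T^{**}G\notin Y$. After scaling $G$ and subtracting a vector of $X$, we have $\operatorname{dist}(G,X)=1$ and $\|G\|<\mu$. The norm of $G$ on the annihilator of any finite-dimensional subspace of $X$ is then at least 1. Inductively choose $g_j$, of norm at most $\mu$, which vanishes on $E+[u_i]_{i<j}$ and has $G(g_j)=1$. Then choose $u_j$, of norm at most $\mu$, which agrees with $G$ on $F+[g_i]_{i\le j}$. Neither $(u_j)$ nor $(g_j)$ is equivalent to the $\ell^1$-basis, so a long initial segment has both required properties.

Now suppose that $\ell^1$ embeds in $X^*$, and fix $1<\nu<\mu$. Taking differences of a weak\*-convergent subsequence, we get a weak\*-null $\ell^1$-sequence. James's blocking argument [J2] then gives a weak\*-null sequence $(\phi_i)$ in $Ba\,X^*$ with $\sum|a_i|\le\nu\|\sum a_i\phi_i\|$ for all scalars.

Take all limits along a fixed free ultrafilter. For $f\in X^*$ and $a\in\mathbb R^n$, put
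$$p(f,a)=\lim_{i_1}\cdots\lim_{i_n}\Big\|f+\sum_{s=1}^na_s\phi_{i_s}\Big\|.$$
Inserting zeros in $a$ does not change this number.

For $i_1<\dots<i_N$, choose an element of $\nu\,Ba\,X^{**}$ with value $(-1)^s$ at $\phi_{i_s}$ and value 1 at all other $\phi_i$. Let $G_N$ be the iterated weak\* limit of these elements. Then $G_N(\phi_i)=1$ for all $i$, and
$$G_N(f)+\sum_s(-1)^sa_s\le\nu\,p(f,a)\qquad(a\in\mathbb R^N).$$
If $a\in\mathbb R^n$ and $N\ge2n$, we can insert zeros so that the positive entries occupy even places and the negative entries odd places. Thus a weak\* cluster point $G$ of $(G_N)$ satisfies $G(\phi_i)=1$ and, for all $f$ and $a$,
$$|G(f)|+\sum|a_s|\le\nu\,p(f,a).\tag{3}$$

If $T^{**}G\in Y$, choose $G'$ with $T^{**}G'\notin Y$. Subtracting a multiple of $G$, we may assume $\lim_iG'(\phi_i)=0$, whence $|G'(f)|\le\|G'\|p(f,a)$. Replace $G$ by $G+tG'$ for a small $t>0$, and increase $\nu$ slightly. In all cases we now have (3) with $\nu<\mu$, as well as $T^{**}G\notin Y$ and $\lim_iG(\phi_i)=1$.

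Fix $E$, $F$ and $N\ge2$. Since $\operatorname{dist}(\phi_i,E^\perp)=\|\phi_i|E\|\to0$, we may perturb the $\phi_i$, by amounts tending to zero along the ultrafilter, so that they vanish on $E$ and are sent to 1 by $G$. This does not change $p$. By (3), $p$ is a norm on $F\oplus\mathbb R^N$, and the limit defining it is uniform on its compact unit sphere. Hence there are $\nu'<\mu$ and $\psi_1,\dots,\psi_N\in E^\perp$ with $\|\psi_s\|\le\mu$, $G(\psi_s)=1$, and
$$|G(f)|+\sum|a_s|\le\nu'\Big\|f+\sum a_s\psi_s\Big\|\qquad(f\in F,\ a\in\mathbb R^N).$$

Helly's theorem gives $v_1,\dots,v_N\in\mu\,Ba\,X$ which agree with $G$ on $F$ and satisfy
$$\psi_s(v_j)=1\quad(s\le j),\qquad\psi_s(v_j)=(-1)^{s-j}\quad(s\ge j).$$
Both of the following are $(E,F)$-blocks:
$$\Big(\frac{v_j+v_{j+1}}2,\ \psi_j\Big)_{j<N},\qquad\Big(v_{j+1},\ \frac{\psi_j+\psi_{j+1}}2\Big)_{j<N}.$$
Take $c_j=(-1)^j/(N-1)$. The combination of the vectors in the first block telescopes, as does the combination of the functionals in the second. Each has norm at most $\mu/(N-1)$. ∎

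*Proof of Theorem 1.* We may assume $Y$ is separable. Fix $1<\mu<\lambda$ and take $G$ from Lemma 3. Since $T^{**}G\notin Y$, there is a weak\*-null sequence $(y_n^*)$ with $G(T^*y_n^*)\not\to0$. Enlarge $Z$ to contain all $T^*y_n^*$.

Call a finite $\lambda$-triangular system $(b_j,f_j)_{j\le n}$ *admissible* if $G(f_j)=1$ for all $j$. Appending an $(E,F)$-block preserves admissibility if $E\supset[b_j]$ and $F\supset[f_j]$; all blocks below are chosen in this way. We show that an admissible system can be extended so that its spans come within $\varepsilon$ of a given $x\in X$ or $f\in X^*$.

Given $x$, subtract a combination of the $b_j$ so that $f_j(x)=0$ for $j\le n$. Choose $\eta>0$ with $\mu+\eta\|x\|\le\lambda$. Take a block with $x\in E$, and scalars with $\sum|c_j|=1$ and $\|\sum c_ju_j\|<\eta\varepsilon$. Append the pairs
$$(u_j+\eta\operatorname{sgn}(c_j)x,\ g_j).$$
All the functionals vanish at $x$, so the result is admissible. The combination of the new vectors with coefficients $c_j/\eta$ is within $\varepsilon$ of $x$.

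Given $f$, first append any block with $f\in F$. The last vector $b_n$ now satisfies $f(b_n)=G(f)$, and this equality persists when a combination of the $f_j$ is subtracted from $f$. So we may assume $f(b_j)=0$ for $j\le n$ and $G(f)=0$. Choose $\eta>0$ with $\mu+\eta\|f\|\le\lambda$. Take a block with $f\in F$, and scalars with $\sum|c_j|=1$ and $\|\sum c_jg_j\|<\eta\varepsilon$. Since $f(u_j)=0$, appending the pairs
$$(u_j,\ g_j+\eta\operatorname{sgn}(c_j)f)$$
gives the desired extension.

Alternating these steps along dense sequences, with $\varepsilon\to0$, we obtain $[b_j]=X$ and $[f_j]\supset Z$. By (1) and boundedness, $f(b_j)\to G(f)$ for all $f\in[f_j]$. If a subsequence of $(Tb_j)$ converged weakly to $y$, we would have $G(T^*y_n^*)=y_n^*(y)\to0$, a contradiction. ∎

We turn to Schauder bases.

**Theorem 4.** *Let $X$ be a non-reflexive space with a basis. The following are equivalent.*

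(i) *$X$ has a wide-$(s)$ basis.*

(ii) *There is $\lambda$ such that, for every $n$, the space $X$ contains a $\lambda$-wide-$(s)$ sequence of length $n$ whose span is $\lambda$-complemented.*

**Corollary 5.** *A non-reflexive space $X$ with a basis has a wide-$(s)$ basis if $X$ or $X^*$ contains $\ell^\infty_n$'s uniformly.*

Indeed, $X$ then contains uniformly complemented $\ell^\infty_n$'s or $\ell^1_n$'s, and we use the summing basis or the unit vector basis, respectively.

*Proof of Theorem 4.* The basis projections give (i) ⇒ (ii). Assume (ii). By Zippin's theorem, $X$ has a normalized non-shrinking basis. Choose $f\in X^*$ whose norm on every tail of this basis exceeds 1. Below, "uniform" refers to constants depending only on $\lambda$, $\|f\|$ and the basis constant.

Fix $n$, and let $P$ be the $n$-th basis projection. Cut a very long sequence given by (ii) into consecutive pieces of length $n$. By compactness, two of the pieces, $(u_j)$ and $(v_j)$, are 2-equivalent and have $\max_j\|P(u_j-v_j)\|$ as small as we wish. There is a uniformly bounded projection $U$ of $X$ onto $[u_j]$ which annihilates the $v_j$. The map $J:u_j\mapsto u_j-v_j$ has norm at most 3, and $UJ=I$. So $(u_j-v_j)$ is uniformly wide-$(s)$, and $JU$ projects onto its span. A small perturbation makes this sequence finitely supported after $n$.

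A diagonal argument on the norms of these sequences yields a wide-$(s)$ basis $(w_j)$ of some Banach space, with the following property. Every tail of the basis of $X$ contains a finitely supported, uniformly complemented, uniformly isomorphic copy of each $W_n=[w_j]_{j\le n}$.

Put $n_1=0$. Divide the basis of $X$ inductively into consecutive finite intervals, with spans $E_k$, and set $n_{k+1}=n_k+\dim E_k$. Choose $E_k$ to contain such a copy $W_k'$ of $W_{n_k}$, followed by a unit vector $z_k$ with $f(z_k)\ge1$. Then $E_k=W_k'\oplus F_k$ uniformly, with $z_k\in F_k$. The spaces $D_k=F_k\oplus W_{k+1}'$ form a finite-dimensional decomposition of $X$. Moreover, uniformly in $k$,
$$D_k\cong F_k\oplus W_{n_k}\oplus[w_j]_{n_k<j\le n_{k+1}}\cong E_k\oplus[w_j]_{n_k<j\le n_{k+1}}.$$

Index the basis of $E_k$ as $(x_j)_{n_k<j\le n_{k+1}}$. The successive pairs $(0,w_j),(x_j,w_j)$ form a uniformly wide-$(s)$ basis of the last space. Thus $D_k$ has a uniformly wide-$(s)$ basis. Let $s_k\in D_k^*$ take the value 1 at each of its terms.

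The norms of $s_k$ and $f|D_k$ are uniformly bounded above and below. There is $e\in Ba\,D_k$ at which both functionals have modulus at least a quarter of their norms: use a norming vector for one of them, or the midpoint of two such vectors. Define on $D_k$
$$A_kx=x+\frac{s_k(x)-f(x)}{f(e)}\,e.$$
Its inverse is obtained by interchanging $f$ and $s_k$. Hence the $A_k$ are uniform automorphisms, and $f\circ A_k=s_k$. The images under $A_k$ of the bases of the $D_k$, taken in order, form a bounded basis of $X$ on which $f$ is identically 1. ∎

We now show that condition (ii) can fail. Give $\{-1,1\}^h$ the uniform probability. For a function $x$ from this set to a normed space, let $d_1x,\dots,d_hx$ be its martingale differences with respect to the coordinates, and put
$$\Delta(x)=\frac1h\sum_{s=1}^h\mathbb E\|d_sx\|.$$
This is a seminorm. It satisfies $\Delta(x)\le\mathbb E\|x\|$, and $\Delta(Qx)\le\|Q\|\Delta(x)$ for every operator $Q$.

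**Theorem 6.** *There are a non-reflexive Banach space $X$ of type 2, with a basis, and a constant $C$ with the following property. If $Q:X\to X$ has norm at most 1 and rank at most $\exp\exp(h^{1/50})$, then*
$$\Delta(Q^3x)\le Ch^{-1/16}\qquad\text{for all }x:\{-1,1\}^h\to Ba\,X.\tag{4}$$

**Corollary 7.** *Suppose an operator of norm at most $\lambda$ on this space fixes each term of a $\lambda$-triangular sequence of length $2^h$, where $h>(2C\lambda^5)^{16}$. Then its rank exceeds $\exp\exp(h^{1/50})$. In particular, neither $X$ nor any infinite-dimensional complemented subspace of $X$ has a wide-$(s)$ basis.*

*Proof.* Let $Q$ be the operator and $(b_j)$ the sequence. Let $x$ take the values $b_j/\lambda$ in lexicographic order. Each value of $2\lambda d_sx$ is the difference of the averages of $(b_j)$ over two adjacent intervals, and so has norm at least $1/\lambda$ by (1). Hence $\Delta((Q/\lambda)^3x)\ge1/(2\lambda^5)$, and Theorem 6 gives the bound on the rank. A wide-$(s)$ basis of a complemented subspace would provide such operators of rank $2^h$, with one $\lambda$ for all $h$. ∎

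The rest of the paper proves Theorem 6. We begin with a class of norms on paths. The letter $C$ denotes absolute constants, which may change from line to line. We write $\operatorname{av}_i$ for the average over $i$, and $\epsilon_i$ for independent random signs. All probability spaces are finite.

**Definition 2.** A *scale* on a Hilbert space $H$ is a sequence $(|\cdot|_m)_{m\in\mathbb Z}$ of equivalent Hilbert norms with
$$2|g|_m\le|g|_{m+1}\le4|g|_m.\tag{5}$$
A *path* is an eventually constant function $x:\{0,1,2,\dots\}\to H$ with $x(0)=0$. It *jumps* at $t$ if $x(t)\ne x(t-1)$. Put
$$V_m(x)=\sup\sum_i\big(|x(t_i)-x(s_i)|_m^2-1\big)_+,$$
the supremum being over all finite systems of pairs $s_1<t_1\le s_2<t_2\le\cdots$. Let $N_m(x)$ be the largest size of such a system with $|x(t_i)-x(s_i)|_m>1$ for all $i$. Set
$$\rho(x)=\sum_m64^{-m}V_m(x),\qquad\sigma(x)=\sum_m64^{-m}N_m(x),$$
$$\|x\|=\inf\{c>0:\rho(x/c)\le1\}.$$

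The function $\rho$ is finite, even and convex, and $\|\cdot\|$ is a norm with unit ball $\{\rho\le1\}$. By (5), $3N_m\le V_{m+1}$ and $V_m\le\sum_{j\ge0}16^{j+1}N_{m-j}$. Therefore
$$\rho/22\le\sigma\le22\rho.\tag{6}$$
Also $\rho(2x)\le64\rho(x)\le\rho(4x)$. Together with convexity, this gives
$$\|x\|\le1+\rho(x),\qquad\|x\|\le4\max\{\rho(x)^{1/3},\rho(x)^{1/6}\}.\tag{7}$$
We give $H^K$ the scale $(\sum_i|g_i|_m^2)^{1/2}$.

Fix subspaces $H_0\subset H_1\subset\cdots$ of $H$, to be specified later. Call a path *adapted* if $x(t)\in H_t$ for all $t$.

**Definition 3.** A *representation* of a path is a finite sum $x=\sum_\alpha g_\alpha1_{I_\alpha}$, where the $I_\alpha$ are finite or infinite intervals of positive integers. Each term, called an *atom*, is assigned a *level* $m_\alpha$ with $|g_\alpha|_{m_\alpha}\le1$. Atoms of the same level must have disjoint intervals. The *cost* is $\sum_\alpha64^{-m_\alpha}$. The representation is *adapted* if its atoms are.

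Two observations will be used repeatedly. A path with at most $n$ jumps and $\sup_t|x(t)|_m\le2^j$, where $j\ge0$, is a sum of at most $n$ disjoint atoms of level $m-j$. Also, dividing a representation by 4 and raising every level by one divides its cost by 64.

**Lemma 8.** (a) *If $x$ has a representation of cost $c$, then $\rho(x)\le Cc$.*

(b) *Every path $x$ has a representation of cost at most $C\rho(x)$, which is adapted if $x$ is.*

(c) *If $x=\sum g_\alpha1_{I_\alpha}$ is as in Definition 3, but with no restriction on the sizes of the $g_\alpha$, then*
$$\|x\|\le C(\|g\|_2+\|g\|_8),\qquad\text{where }\|g\|_q^q=\sum_\alpha64^{-m_\alpha}|g_\alpha|_{m_\alpha}^q.$$

*Proof.* (a) At each point, the atoms of levels at least $m+2$ have a sum of $|\cdot|_m$-norm at most $1/2$. So if $|x(t)-x(s)|_m>1$, some atom of level at most $m+1$ jumps in $(s,t]$. Thus $N_m(x)\le2\#\{\alpha:m_\alpha\le m+1\}$. Sum over $m$ and use (6).

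(b) For each $m$, let $\tau_0=0$ and let $\tau_{i+1}$ be the first $t>\tau_i$ with $|x(t)-x(\tau_i)|_m>1$, or $\infty$ if there is none. Put $x^m(t)=x(\tau_i)$ on $[\tau_i,\tau_{i+1})$. Then
$$x^m\text{ has at most }N_m(x)\text{ jumps},\qquad|x(t)-x^m(t)|_m\le1.\tag{8}$$
Moreover $x^m=0$ for all sufficiently negative $m$, $x^m=x$ for all large $m$, and $x^m$ is adapted if $x$ is. The path $x^m-x^{m-1}$ has at most $2N_m(x)$ jumps and is bounded by 5 in $|\cdot|_m$. Write it with atoms of level $m-3$, sum over $m$, and use (6).

(c) Assume $\|g\|_2+\|g\|_8=1$. Let $x_j$ be the sum of the terms with $2^{j-1}<|g_\alpha|_{m_\alpha}\le2^j$. Then $2^{-j}x_j$ has a representation of cost at most $\min\{2^{2(1-j)},2^{8(1-j)}\}$. By (a) and (7), $\|x_j\|\le C2^{-|j|/3}$. Sum over $j\in\mathbb Z$. ∎

**Lemma 9.** *If $\|\sum_{i=1}^K\pm x_i\|\le1$ for all signs, then $\sum_i\rho(x_i/L)\le1$, where $L=C\log^2(2K)$.*

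*Proof.* Put $r=\lfloor\log_2(4K)\rfloor+1$, and first let the $x_i$ be arbitrary paths. Fix $m$. For each $i$ choose a system of pairs realizing $N_m(x_i)$, and let $N=\sum_iN_m(x_i)$.

The endpoints of all these pairs determine at most $2N$ bounded gaps, which we number consecutively. For fixed $i$, the pairs cover disjoint sets of gaps. Hence at least $N/2$ of all the pairs cover at most $4K$ gaps each. Such a pair splits into at most $2r$ dyadic runs of gaps, with lengths among $1,2,\dots,2^{r-1}$. Select one run over which the corresponding $x_i$ has increment greater than $1/(2r)$ in $|\cdot|_m$.

Some length is selected at least $N/(2r)$ times, and distinct dyadic runs of that length do not overlap. If a run is selected $n\ge1$ times, it is selected for $n$ different indices $i$. The increment of $4r\sum\epsilon_ix_i$ over it then has mean square at least $4n$, so it contributes at least $3n$ to the expectation of $V_m$. Thus
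$$\mathbb E\,V_m\Big(4r\sum\epsilon_ix_i\Big)\ge N/r.$$
Summing over $m$, and using (6) and convexity, we get $\sum_i\rho(x_i)\le\mathbb E\rho(88r^2\sum\epsilon_ix_i)$. Apply this to the paths $x_i/(88r^2)$. ∎

**Definition 4.** Paths $y_1,\dots,y_K$ form a *disjoint family* if they are given with representations of cost at most 1, and atoms of equal level belonging to different $y_i$ have disjoint intervals. A random path is *$\kappa$-sparse* if its values are given with representations of cost at most 1 and, for all $m$ and $t$, the probability that $t$ lies in an interval of level $m$ is at most $\kappa$. In both cases, "adapted" refers to the given representations.

By Lemma 8(a) and (7), a disjoint family satisfies
$$\Big\|\sum_{i\in A}\pm y_i\Big\|\le C|A|^{1/3}\qquad\text{for every set }A\text{ of indices}.\tag{9}$$

**Lemma 10.** *Let $y$ be an adapted $\kappa$-sparse random path, and let $p\le\|\cdot\|$ be a seminorm on the adapted paths. For every $K$ there is an adapted disjoint family $y_1,\dots,y_K$ with*
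$$\mathbb E\,p(y)\le\operatorname{av}_ip(y_i)+C(K\kappa)^{1/6}.$$

*Proof.* Take $K$ independent copies of $y$. From each copy delete every atom whose left endpoint lies in an interval of the same level in another of the original copies. What remains is a disjoint family. The deleted part of each copy has cost at most 1 and, by independence, expected cost at most $K\kappa$. By Lemma 8(a) and (7), its expected norm is at most $C(K\kappa)^{1/6}$. So the inequality holds on average, and hence for some outcome. ∎

**Lemma 11.** *Let $z_1,\dots,z_K$ be adapted paths with $\|z_i\|\le1$ and $\|\sum\pm z_i\|\le\kappa\sqrt K$ for all signs. With the uniform probability on the indices, there is an adapted $25\kappa$-sparse random path $i\mapsto y_i$ such that $\|z_i-C_0y_i\|\le C\sqrt\kappa$ for all $i$. Here $C_0$ is an absolute constant.*

*Proof.* Consider the path $\mathbf z=(\kappa\sqrt K)^{-1}(z_1,\dots,z_K)$ in $H^K$. Jensen's inequality gives
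$$\rho(\mathbf z)\le\mathbb E\,\rho\Big((\kappa\sqrt K)^{-1}\sum\epsilon_iz_i\Big)\le1.$$
Applying (8) to $\mathbf z$, we get adapted paths $u_i^m$, with at most $N_m(\mathbf z)$ jumps, such that
$$\operatorname{av}_i|z_i(t)-u_i^m(t)|_m^2\le\kappa^2\qquad\text{for all }t.$$

Let $z_i^m$ be the approximant (8) of $z_i$. Put $w_i^m(t)=u_i^m(t)$ if $|u_i^m(t)-z_i^m(t)|_m\le2$, and $w_i^m(t)=z_i^m(t)$ otherwise. In either case,
$$|z_i(t)-w_i^m(t)|_m\le\min\{3,\ |z_i(t)-u_i^m(t)|_m\}.$$
So $z_i$ is the finite sum of the adapted paths $e_i^m=w_i^m-w_i^{m-1}$. These have at most $2N_m(\mathbf z)+2N_m(z_i)$ jumps, and
$$|e_i^m(t)|_m\le15,\qquad\operatorname{av}_i|e_i^m(t)|_m^2\le25\kappa^2.$$

Writing $e_i^m$ with atoms of level $m-4$, we obtain a representation of $z_i$ of cost at most $C$. Delete from $e_i^m$ the atoms with $|g|_m\le\sqrt\kappa$. By Lemma 8(a), the sum of all deleted atoms has norm at most $C\sqrt\kappa$. By Chebyshev's inequality, the remaining intervals of a given level cover a given point with probability at most $25\kappa$. Dividing by a fixed power $C_0$ of 4 reduces the cost to at most 1. ∎

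**Lemma 12.** *Let $x$ be a random path defined on $\{-1,1\}^h$.*

(a) *Suppose $x$ has representations of expected cost at most $M$, where $M\ge1$. Suppose that for each $m$ all intervals of level $m$ belong to one non-random family of disjoint intervals. Then $\Delta(x)\le CMh^{-1/8}$.*

(b) *If the values of $x$ are adapted and have norm at most 1, then for every integer $r\ge1$ we can write $x=Cy+v$, where $y$ is adapted and $2^{-r}$-sparse, and $\Delta(v)\le Crh^{-1/8}$.*

*Proof.* (a) Index the coefficients $g=(g_\alpha)$ by the non-random pairs of levels and intervals, inserting zeros where necessary. Then $\mathbb E\|g\|_2^2\le M$, so orthogonality gives $\sum_s\mathbb E\|d_sg\|_2^2\le M$. Also $|d_sg_\alpha|_{m_\alpha}\le1$, so $\|d_sg\|_8^8\le\|d_sg\|_2^2$. Lemma 8(c) and Jensen's inequality yield
$$\Delta(x)\le C\big((M/h)^{1/2}+(M/h)^{1/8}\big).$$

(b) Choose adapted representations of cost at most $C$. Let $x_m$ be the sum of the atoms of level $m$, and $\nu_m$ its number of jumps. Thus $\sum64^{-m}\nu_m\le C$ at every point of $\{-1,1\}^h$.

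Fix $m$. Put $t_0=0$, and let $t_{i+1}$ be the first $t$ for which the expected number of jumps of $x_m$ in $(t_i,t]$ is at least $2^{-r}$, or $\infty$ if there is none. Call the intervals $[t_i,t_{i+1})$ cells. Apart from the first, there are at most $2^r\mathbb E\nu_m$ of them. Let $v_m(t)=x_m(t_i)$ on the $i$-th cell. Then $v_m$ is adapted, has at most $\nu_m$ jumps, and differs from $x_m$ at any given $t$ with probability less than $2^{-r}$.

Put $v=\sum v_m$. Each $x_m-v_m$ is a sum of at most $2\nu_m$ non-zero atoms of level $m-1$. Hence $x-v=Cy$ with $y$ as required.

Each of the at most $\nu_m$ atoms of $v_m$ is carried by a run of cells not including the first. Split this run into its maximal dyadic runs of length at most $2^r$. For each length less than $2^r$, this produces at most $2\nu_m$ runs in all. There are at most $\mathbb E\nu_m$ runs of length $2^r$. Collecting runs of equal length writes $v$ as a sum of $r+1$ random paths, each satisfying (a) with $M=C$. ∎

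We can now define the space. Let $\Gamma=\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$, and let $H=\ell^2(\bigoplus_{k\ge4}\Gamma)$, with its usual norm $|\cdot|$. Let $R_{k,1},R_{k,2},R_{k,3}$ be the left translations by the generators of the $k$-th copy of $\Gamma$. They are self-adjoint unitaries, and those with different $k$ commute. A product of $n$ of them, for a fixed $k$, is a *$k$-word of length $n$*. We have the classical bound (cf. [Ke])
$$\|R_{k,1}+R_{k,2}+R_{k,3}\|\le2\sqrt2.\tag{10}$$
It follows from Schur's test with the function $2^{-\operatorname{length}(\gamma)/2}$ on $\Gamma$.

Let $P_{k,1},\dots,P_{k,6}$ be the six orthogonal projections $(I\pm R_{k,j})/2$. Put
$$a_k=k!,\qquad c_{k,s}=(2s+1)a_k^2,\qquad\theta_k(m)=\Big(a_k-\frac{\operatorname{dist}(m,14a_k^2\mathbb Z)}{a_k}\Big)_+,$$
$$B_k(m)=2\theta_k(m-c_{k,0})I+\sum_{s=1}^6\theta_k(m-c_{k,s})P_{k,s}.\tag{11}$$
At most one term of (11) is non-zero, $0\le B_k(m)\le2a_kI$, and $B_k(0)=0$. The operators $B_k(m)$ and $B_k(m+1)$ are multiples of the same projection, and differ by at most $2/a_k$ in norm.

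Thus $B(m)=\sum_{k\ge4}B_k(m)$ converges in norm. It commutes with $B(m+1)$, and $\|B(m+1)-B(m)\|\le\sum_{k\ge4}2/k!<0.11$. It follows that
$$|g|_m=3^m|e^{-B(m)}g|$$
is a scale, with $|\cdot|_0=|\cdot|$.

Let $n_k=\lceil e^{a_k/4}\rceil$. Choose finite-dimensional subspaces $\{0\}\ne H_0\subset H_1\subset\cdots$ so that
$$wH_t\subset H_{t+1}\quad\text{whenever }4\le k\le t\text{ and }w\text{ is a }k\text{-word of length at most }n_k.\tag{12}$$
Let $X_0$ be the space of adapted paths, with the norm of Definition 2, and let $X$ be its completion.

**Proposition 13.** *The space $X$ has a basis, is non-reflexive, and has type 2.*

*Proof.* Stopping a path at time $t$ is a contractive projection. Hence the spaces $\{g1_{[t,\infty)}:g\in H_t\}$, $t\ge1$, form a finite-dimensional decomposition of $X$. Every path satisfies $|x(t)|\le\sqrt2\|x\|$, and $\|g1_{[t,\infty)}\|\le C|g|$ by Lemma 8(a). So these spaces are uniformly Euclidean, and their orthonormal bases combine to a basis of $X$.

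Take a unit vector $g\in H_0$. A weak cluster point of the bounded sequence $(g1_{[t,\infty)})$ would be annihilated by all the stopping projections, and so would be zero. But the bounded functional $x\mapsto\lim_t\langle x(t),g\rangle$ is identically 1 on the sequence. Thus $X$ is non-reflexive.

Finally, let $x_1,\dots,x_K\in X_0$ be non-zero with $\sum\|x_i\|^2=1$, and put $\mathbf x=(x_1,\dots,x_K)$. Convexity of $u\mapsto(u-1)_+$ gives
$$\rho(\mathbf x)\le\sum\|x_i\|^2\rho(x_i/\|x_i\|)\le1.$$
Represent $\mathbf x$ at cost at most $C$, with coefficients $(g_{\alpha,i})_i\in H^K$. Apply Lemma 8(c) to the coefficients $\sum_i\epsilon_ig_{\alpha,i}$. Khintchine's inequality in Hilbert space gives $\mathbb E\|\sum\epsilon_ix_i\|\le C$. ∎

For the next two lemmas fix a large $k$, and write $a=a_k$, $n=n_k$ and $c_s=c_{k,s}$. The letter $\Lambda$ denotes numbers depending only on $k$, not always the same, with $\log\Lambda=o(a)$ as $k\to\infty$.

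Omitting $B_k$ gives a second scale,
$$|g|_m'=3^m|e^{-(B(m)-B_k(m))}g|.$$
We mark the associated quantities with primes. An operator in the algebra generated by $R_{k,1},R_{k,2},R_{k,3}$ commutes with $B(m)-B_k(m)$. It therefore has the same norm for $|\cdot|_m'$ as for $|\cdot|$, and acts pointwise on paths with no larger norm for $\|\cdot\|'$. In particular, $k$-words are isometries for $\|\cdot\|'$, and
$$|g|_m=|e^{-B_k(m)}g|_m',\qquad\|x\|\le\|x\|'\le e^{2a}\|x\|.\tag{13}$$
We also have
$$\Lambda^{-1}3^l|g|_m'\le|g|_{m+l}'\le\Lambda3^l|g|_m'\qquad(0\le l<14a^2).\tag{14}$$
Indeed, the $B_j$ with $j<k$ change each norm by a factor of at most $\exp(2\sum_{j<k}j!)$. Over $l$ consecutive steps, those with $j>k$ contribute a factor of at most $\exp(28a^2\sum_{j>k}1/j!)$. Both exponents are $O(a/k)$.

Define a delay operator on paths by
$$(Sx)(t)=x(t-1)\quad(t>k),\qquad(Sx)(t)=0\quad(t\le k).$$
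It does not increase the cost of a representation, so $\|Sx\|\le C\|x\|$ by Lemma 8.

Let $Q:X\to X_0$ have norm at most 1 and rank at most $\exp(e^{a/5})$. Put $U=QS$, defined on all paths $x$ with $Sx\in X_0$. By (12), this domain contains $wX_0$ for every $k$-word $w$ of length at most $n$, including $w=I$. On it,
$$\|Ux\|\le C\|x\|,\qquad\|Ux\|'\le Ce^{2a}\|x\|'.\tag{15}$$

**Lemma 14.** *Let $K_0=64^{14a^2}$, and let $y_1,\dots,y_{K_0}$ be an adapted disjoint family for the primed scale. Then $\operatorname{av}_i\|Uy_i\|'\le\Lambda e^{-3a/4}$.*

*Proof.* Let $P=P_{k,s}$ with $1\le s\le6$, and let $v$ be a $k$-word of length less than $n$. We first prove
$$\operatorname{av}_i\|(I-P)UPvy_i\|'\le\Lambda e^{-a}.\tag{16}$$
Splitting the representations according to level costs a factor $14a^2$, so we may assume that all levels are congruent to one integer $d$ modulo $14a^2$. Put $z_i=UPvy_i$. For $q\in\{0,s\}$, choose $0\le l_q<14a^2$ with $d+l_q\equiv c_q\pmod{14a^2}$. Set $\beta_0=e^{2a}$ and $\beta_s=e^a$.

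If $g1_I$ is an atom of some $y_i$, of level $m$, then $B_k(m+l_0)=2aI$ and $B_k(m+l_s)=aP$. By (13) and (14),
$$|Pvg|_{m+l_q}\le\Lambda3^{l_q}\beta_q^{-1}.$$
Let $A$ be a set of $64^{l_q}$ indices. Raising every level by $l_q$, we see that
$$\Lambda^{-1}\beta_q3^{-l_q}\sum_{i\in A}\pm Pvy_i$$
has a representation of cost at most 1 in the unprimed scale. Its image under $U$ thus has norm at most $C$. Lemma 9 gives $\sum_{i\in A}\rho(\Lambda^{-1}\beta_q3^{-l_q}z_i)\le1$. Partitioning the indices into such sets $A$, we obtain
$$\operatorname{av}_i\sum_m64^{-m}V_{m+l_q}\big(\Lambda^{-1}\beta_q3^{-l_q}z_i\big)\le1\qquad(q=0,s).\tag{17}$$

For every $m\in\mathbb Z$, one of the two values of $q$ satisfies
$$e^a|(I-P)g|_m'\le\Lambda\beta_q3^{-l_q}|g|_{m+l_q}\qquad\text{for all }g\in H.\tag{18}$$
If $\operatorname{dist}(m-d,14a^2\mathbb Z)\le a^2$, take $q=s$. Then $B_k(m+l_s)$ is a multiple of $P$, so $|g|_{m+l_s}\ge|(I-P)g|_{m+l_s}'$. Otherwise take $q=0$. Then $\|B_k(m+l_0)\|\le a$, so $|g|_{m+l_0}\ge e^{-a}|g|_{m+l_0}'$. In both cases (18) follows from (14).

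Combining (17) and (18) gives $\operatorname{av}_i\rho'(\Lambda^{-1}e^a(I-P)z_i)\le2$. The first inequality of (7) now proves (16).

If $R=2P-I$, then
$$UR-RU=2(I-P)UP-2PU(I-P),$$
and $I-P$ is also one of our six projections. For a $k$-word $w=R_1\cdots R_n$, we have on $X_0$
$$Uw-wU=\sum_{j=1}^nR_1\cdots R_{j-1}(UR_j-R_jU)R_{j+1}\cdots R_n.$$
Since words are isometries for $\|\cdot\|'$, (16) implies
$$\operatorname{av}_i\|Uy_i\|'\le\operatorname{av}_i\|Uwy_i\|'+n\Lambda e^{-a}.\tag{19}$$

It remains to average over the $3^n$ choices of factors in $w$. For any signs, the matrix entries of $\sum_w\pm w$ are bounded in modulus by those of $(R_{k,1}+R_{k,2}+R_{k,3})^n$. So $\|\sum_w\pm w\|\le(2\sqrt2)^n$ by (10).

An Auerbach basis of the range of $U$, for the primed norm, gives at most $\exp(e^{a/5})$ linear functionals $\phi_j$ with
$$|\phi_j(x)|\le\|Ux\|'\le\sum_j|\phi_j(x)|.$$
Choosing signs and using (15), we get $\sum_w|\phi_j(wy_i)|\le Ce^{2a}(2\sqrt2)^n$ for all $i$ and $j$. Since $n\ge e^{a/4}$, for large $k$ this yields
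$$3^{-n}\sum_w\|Uwy_i\|'\le Ce^{2a}\exp(e^{a/5})\Big(\frac{2\sqrt2}3\Big)^n\le e^{-a}.$$
Together with (19) and $n\le2e^{a/4}$, this proves the lemma. ∎

The estimate just obtained is in the primed norm. Three applications of it overcome the factor $e^{2a}$ in (13).

**Lemma 15.** *For all sufficiently large $k$, every adapted random path $y$ which is $2^{-8a^3}$-sparse in the unprimed scale satisfies $\mathbb E\|U^3y\|\le Ce^{-a/10}$.*

*Proof.* Put $\kappa=2^{-a^3}$. Suppose $z_1,\dots,z_N\in X_0$ satisfy $\|z_i\|'\le1$ and $\|\sum\pm z_i\|'\le\kappa\sqrt N$ for all signs. Apply Lemmas 11 and 10 in the primed scale, using (15), and then Lemma 14. For large $k$, we obtain
$$\operatorname{av}_i\|Uz_i\|'\le\Lambda e^{-3a/4}+Ce^{2a}\big(\sqrt\kappa+(K_0\kappa)^{1/6}\big)\le e^{-7a/10}.\tag{20}$$

Let $K=2^{7a^3}$. By Lemma 10 in the unprimed scale, it suffices to prove $\operatorname{av}_i\|U^3y_i\|\le Ce^{-a/10}$ for every adapted disjoint family $y_1,\dots,y_K$ in that scale. Choose an absolute $C_1\ge1$ with $\|y_i\|\le C_1$, and put $M_j=C_1e^{2a-7ja/10}$. Then $\|y_i\|'\le M_0$. For $j=0,1,2$, let
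$$A_j=\{i:\ \|U^jy_i\|'\le M_j,\ \|U^{j+1}y_i\|'>M_{j+1}\}.$$
For these $j$ we have $M_j\ge1$. Hence (9), (13) and (15) give
$$\Big\|\sum_{i\in A_j}\pm M_j^{-1}U^jy_i\Big\|'\le Ce^{2a}K^{1/3}.$$

If $|A_j|\ge e^{-a}K$ and $k$ is large, the right side is at most $\kappa\sqrt{|A_j|}$. Then (20), applied to the paths $M_j^{-1}U^jy_i$ with $i\in A_j$, contradicts the definition of $A_j$. So $|A_j|<e^{-a}K$.

For $i$ outside $A_0\cup A_1\cup A_2$, we have $\|U^3y_i\|\le M_3=C_1e^{-a/10}$. For the remaining indices, $\|U^3y_i\|\le C$. ∎

*Proof of Theorem 6.* In view of Proposition 13, only (4) remains. By adjusting $C$, we may assume $h$ is large. By approximation, we may assume that $Q$ and $x$ take values in $X_0$.

Let $k$ be the largest integer with $a=k!\le h^{1/48}$. Since $h^{1/48}<(k+1)a$, we have $h^{1/50}\le a/5$ for large $h$. So the preceding lemmas apply to $U=QS$.

We first note that every $u:\{-1,1\}^h\to X_0$ with values of norm at most 1 satisfies
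$$\Delta((I-S)u)\le Ckh^{-1/8}.\tag{21}$$
To see this, represent the values of $u$ at cost at most $C$. If the part of level $m$ has $\nu_m$ atoms, its image under $I-S$ is supported on at most $(k+2)\nu_m$ points and is bounded by 2 in $|\cdot|_m$. Thus $(I-S)u$ has representations of cost at most $Ck$ in which all intervals are singletons. Lemma 12(a) gives (21).

On $X_0$ we have
$$Q^3-U^3=\sum_{j=0}^2Q^{j+1}(I-S)U^{2-j}.$$
Hence (15) and (21) give $\Delta(Q^3x)\le\Delta(U^3x)+Ckh^{-1/8}$.

Finally, write $x=Cy+v$ by Lemma 12(b), with $r=8a^3$. Lemma 15 yields
$$\Delta(U^3x)\le C\,\mathbb E\|U^3y\|+C\Delta(v)\le Ce^{-a/10}+Ca^3h^{-1/8}.$$
Since $k\le a^3\le h^{1/16}$ and $a\ge5h^{1/50}$, this proves (4). ∎

*Remarks.* 1. The space $X$ has no semi-normalized basis with bounded partial sums, that is, no basis of Singer's type $P$. The partial sums of such a basis would form a wide-$(s)$ basis ([S1]; see [R, Proposition 3]).

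2\. By Corollary 5, $X\oplus(\bigoplus_n\ell^1_n)_2$ has a wide-$(s)$ basis. Thus adding a reflexive summand can change the answer to Question 1 for a given non-reflexive space.
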